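\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Structure-independent limits and a null test for direct CP violation from the $a^0_0(980)$--$f_0(980)$ mixing in multi-body $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a_0^0(980)$--$f_0(980)$ mixing has been predicted to give a CP asymmetry of up to 58\% in $B^\pm\to\pi^+\pi^-\pi^\pm$ if both scalars are $q\bar q$ states. We drop this assumption, as well as factorization, and treat the mixing to all orders with coupled-channel unitarity. For resonance dominance without short-distance strong phases, we find the largest asymmetry in closed form. It is 48\% in a four-quark model and 77\% in a molecular model when the two scalars are produced equally, and for every structure it reaches 100\% at a definite production ratio. For arbitrary backgrounds and phases, we prove a sharp limit on the asymmetry that the mixing can generate in a region of the Dalitz plot. We also show that a narrow peak in the asymmetry can arise without any mixing. In its place we propose a double ratio of the $K^+K^-$ and $K^0\bar K^0$ cusps in the $\pi^+\pi^-$ angular distribution. This ratio needs no resonance parameters and equals one in the absence of mixing, and its deviation from one is not suppressed by isospin breaking.
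\end{abstract}

\maketitle

Direct CP violation requires two decay amplitudes that differ in their strong phases and in their weak phases. The Standard Model takes the weak phases from the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{CKM}, while the strong phases are much harder to control. In three-body $B$ decays they change across the Dalitz plot, and LHCb has found large asymmetries in small regions of it \cite{LHCb1,LHCbKK}. Final-state rescattering, in particular $\pi\pi\leftrightarrow K\bar K$, accounts for much of this pattern \cite{Wolfenstein,Bediaga}, and it is now described with dispersive methods in both $B$ and $D$ decays \cite{Garrote,Heuser,Pich}. In these descriptions the coupled $\pi\pi$--$K\bar K$ $S$ wave is purely isoscalar.

That approximation fails near 1\,GeV. The $K^+K^-$ and $K^0\bar K^0$ thresholds are 8\,MeV apart, and the scalar mesons $f_0(980)$ and $a_0^0(980)$ lie close to both. Achasov, Devyanin and Shestakov showed that kaon loops then mix the two states \cite{ADS}. The mixing was later formulated with coupled channels \cite{coupled} and observed by BESIII \cite{BESIII}. Wang, Kang, Wang and Guo proposed it as a source of strong phases \cite{WKWG}. With $q\bar q$ scalars and QCD factorization they found a peak of up to 58\% in the asymmetry of $B^\pm\to\pi^+\pi^-\pi^\pm$, and suggested this peak as a test of the mixing. They left open whether a large asymmetry survives for other structures of the scalars. The idea has since been applied to $B^\pm\to K^\pm\pi^+\pi^-$ \cite{Qi} and $D^\pm\to\pi^\pm\pi^+\pi^-$ \cite{Cao}, again within factorization. To our knowledge, there is no general limit on the size of the effect and no CP observable that separates it from ordinary rescattering. We will answer the question about other structures and provide both the limit and the observable.

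Let $m$ be the invariant mass of the meson pair. We denote the charged and neutral kaon channels by $c$ and $n$, and define
\begin{equation}
\rho_c=\sqrt{1-\frac{4m_{K^+}^2}{m^2}},\quad
\rho_n=\sqrt{1-\frac{4m_{K^0}^2}{m^2}},\quad
\rho=\frac{\rho_c+\rho_n}{2},\quad
\Delta=\frac{\rho_c-\rho_n}{2},
\end{equation}
with $\rho_j=\mathrm i|\rho_j|$ below threshold $j$. Both $\rho_j$ lie in the closed first quadrant, so $\mathrm{Re}\,\rho\ge0$ and $|\Delta|\le|\rho|$. Since $\rho\Delta=(m_{K^0}^2-m_{K^+}^2)/m^2$, we have
\begin{equation}
|\Delta|\le\Delta_0\equiv\frac{\sqrt{m_{K^0}^2-m_{K^+}^2}}{m}\approx0.063,\label{Delta}
\end{equation}
with equality between the two thresholds.

Our assumptions are the following.
\begin{itemize}
\item[(i)] The $S$-wave amplitudes for producing $\pi\pi$, $\pi^0\eta$, $K^+K^-$ and $K^0\bar K^0$ against a spectator obey two-body unitarity in the form $F=p+\mathrm iK\hat\rho F$ \cite{Aitchison}. Here $K$ is real and symmetric, and $\hat\rho=\mathrm{diag}(\rho_\pi,\rho_\eta,\rho_c,\rho_n)$ contains the phase-space factors.
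\item[(ii)] $K$ conserves isospin, and Coulomb forces are neglected. We thus keep the isospin breaking of order $\sqrt{m_{K^0}-m_{K^+}}$ and iterate it to all orders, but drop regular terms of order $m_{K^0}-m_{K^+}$.
\item[(iii)] $K$ and $p$ have no branch points near the kaon thresholds.
\end{itemize}
The $m$ dependence of $K$ and $p$ is otherwise free. The source $p$ is an arbitrary complex vector, so it may contain penguin loops, annihilation and rescattering with the spectator. Nothing is assumed about the quark content of the scalars. Unbarred amplitudes refer to $B^-$ and barred ones to $B^+$.

Let $F_\pi$ be the isoscalar $\pi\pi$ amplitude, $F_\eta$ the $\pi^0\eta$ amplitude, and $u_{0,1}=(F_c\pm F_n)/\sqrt2$ the $K\bar K$ amplitudes of isospin 0 and 1. Eliminating the light channels, as shown in the Appendix, gives
\begin{gather}
F_\pi=b_0+g_0u_0,\qquad F_\eta=b_1+g_1u_1,\nonumber\\
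(\gamma_0-\mathrm i\rho)u_0-\mathrm i\Delta u_1=P_0,\qquad
(\gamma_1-\mathrm i\rho)u_1-\mathrm i\Delta u_0=P_1 .\label{system}
\end{gather}
The backgrounds $b_I$ and the production amplitudes $P_I$ are linear in the sources of isospin $I$. The functions $\gamma_I$ and $g_I$ depend only on the strong interaction, and are the same for $B^-$ and $B^+$. None of these quantities has a branch point at the kaon thresholds. Unitarity requires
\begin{equation}
\alpha_0\equiv-\mathrm{Im}\,\gamma_0=\rho_\pi|g_0|^2>0,\qquad
\alpha_1\equiv-\mathrm{Im}\,\gamma_1=\rho_\eta|g_1|^2>0 .\label{alpha}
\end{equation}
Solving Eq.~(\ref{system}), we obtain
\begin{equation}
F_\pi=b_0+\frac{g_0(\gamma_1-\mathrm i\rho)}{\mathcal D}\,(P_0+\epsilon P_1),\qquad
\epsilon=\frac{\mathrm i\Delta}{\gamma_1-\mathrm i\rho},\label{Fpi}
\end{equation}
where $\mathcal D=(\gamma_0-\mathrm i\rho)(\gamma_1-\mathrm i\rho)+\Delta^2$. The full decay amplitude is
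\begin{equation}
\mathcal M(m,z)=\sqrt{2/3}\,F_\pi(m)+Y(m,z),\label{M}
\end{equation}
where $z$ is the cosine of the helicity angle. The term $Y$ collects the isotensor $S$ wave, the higher waves and the Bose-exchanged amplitude. We exclude the corner of the Dalitz plot in which both $\pi^+\pi^-$ pairs are near the kaon thresholds. Then $Y$ has no term linear in $\rho_c$ or $\rho_n$, because the threshold singularity of a wave $\ell$ is $\rho_j^{2\ell+1}$.

We first take the setting of Ref.~\cite{WKWG}, in which the resonances dominate and $b_0=Y=0$. The prefactor in Eq.~(\ref{Fpi}) is CP even, and hence
\begin{equation}
A_{CP}\equiv\frac{|\mathcal M|^2-|\bar{\mathcal M}|^2}{|\mathcal M|^2+|\bar{\mathcal M}|^2}
=\frac{|P_0+\epsilon P_1|^2-|\bar P_0+\epsilon\bar P_1|^2}{|P_0+\epsilon P_1|^2+|\bar P_0+\epsilon\bar P_1|^2}.\label{ACP}
\end{equation}
The $f_0(980)$ line shape has dropped out. For Flatt\'e propagators, Eq.~(\ref{ACP}) reduces to the leading-order result of Ref.~\cite{WKWG}. We define
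\begin{equation}
x=P_1/P_0\equiv r\mathrm e^{\mathrm i\phi},\qquad \bar x=\bar P_1/\bar P_0 .
\end{equation}
The mixing cancels in Eq.~(\ref{ACP}) if $x=\bar x$, so it can contribute only when $x\neq\bar x$.

Suppose now that there are no short-distance strong phases. Then $\bar P_I=P_I^*$, the angle $\phi$ is a weak phase, and the whole asymmetry is due to the mixing:
\begin{equation}
A_{CP}=\frac{-2r\,\mathrm{Im}\,\epsilon\,\sin\phi}{1+r^2|\epsilon|^2+2r\,\mathrm{Re}\,\epsilon\,\cos\phi}.
\end{equation}
For $c>|d|$, the maximum of $|\sin\phi|/(c+d\cos\phi)$ is $(c^2-d^2)^{-1/2}$. In our case $c^2-d^2=|1+r\epsilon|^2|1-r\epsilon|^2$, and therefore
\begin{equation}
A_{\max}(r)\equiv\max_\phi|A_{CP}|=\frac{2r\,|\mathrm{Im}\,\epsilon|}{|1-r^2\epsilon^2|}.\label{Amax}
\end{equation}
At and below the charged threshold we have $\mathrm i\Delta=|\Delta|$ and $-\mathrm i\rho=|\rho|$. Equation~(\ref{alpha}) then gives
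\begin{equation}
\mathrm{Im}\,\epsilon=\frac{\alpha_1|\Delta|}{\bigl|\gamma_1+|\rho|\bigr|^2}>0 .
\end{equation}
Thus unitarity alone forces the mixing to carry a strong phase, whatever the scalars are made of. Moreover, $A_{\max}=1$ if and only if $r|\epsilon|=1$. Indeed, at $x=-1/\epsilon$ the $B^-$ amplitude vanishes, while the $B^+$ amplitude is proportional to $1-\epsilon/\epsilon^*\neq0$. Every complex $x$ is compatible with the CKM phases, since $V_{ub}V_{ud}^*$ and $V_{cb}V_{cd}^*$ span the complex plane with real coefficients.

In Table~\ref{results} we evaluate these formulas for four models of the scalars and for a set of measured couplings, all from the compilation of Wu and Zou \cite{WuZou}. The model sets serve only to display the dependence on the structure, and we do not claim that they fit the data. The strong phase lies between $75^\circ$ and $95^\circ$ in every case. In the four-quark and molecular sets, $r=1$ means that $B\to a_0^0\pi$ and $B\to f_0\pi$ have amplitudes of equal size. The asymmetry can then reach 48\% and 77\%, respectively. A large asymmetry therefore does not require $q\bar q$ scalars, which answers the question left open in Ref.~\cite{WKWG}.

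\begin{table}[bt]
\caption{Equations~(\ref{Fpi}), (\ref{Amax}) and (\ref{xi}) evaluated at $m=2m_{K^+}$, and the double ratio (\ref{Omega2}) for $x=\mathrm i$, $\bar x=-\mathrm i$. The asymmetry can be 100\% at $r=1/|\epsilon|$. The inputs are listed in Table~\ref{inputs}.}\label{results}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Set & $|\epsilon|$ & $\arg\epsilon$ & $A_{\max}(1)$ & $1/|\epsilon|$ & $\xi_{\max}$ & $|\Omega|$ & $\arg\Omega$\\ \hline
$q\bar q$ & 0.075 & $95^\circ$ & 15\% & 13 & 2.6\% & 1.5 & $68^\circ$\\
four-quark & 0.26 & $77^\circ$ & 48\% & 3.9 & 9.3\% & 1.0 & $156^\circ$\\
$K\bar K$ molecule & 0.48 & $84^\circ$ & 77\% & 2.1 & 37\% & 0.9 & $151^\circ$\\
hybrid & 0.12 & $93^\circ$ & 23\% & 8.5 & 0.6\% & 1.1 & $-103^\circ$\\
measured & 0.11 & $75^\circ$ & 21\% & 9.2 & 3.1\% & 1.3 & $97^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

The real decay contains a broad $S$-wave background and the tail of the $\rho(770)$ \cite{LHCb1}. We therefore restore $b_0$ and $Y$ and allow arbitrary phases. The equation for $u_0$ in Eq.~(\ref{system}) splits the amplitude exactly into $\mathcal M=\mathcal M^{(0)}+\mathcal M_{\rm mix}$, where
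\begin{equation}
\mathcal M^{(0)}=\sqrt{\frac23}\left(b_0+\frac{g_0P_0}{\gamma_0-\mathrm i\rho}\right)+Y,\qquad
\mathcal M_{\rm mix}=\sqrt{\frac23}\,\frac{\mathrm i\Delta\,g_0u_1}{\gamma_0-\mathrm i\rho}.\label{split}
\end{equation}
Here $\mathcal M^{(0)}$ is the amplitude with the mixing switched off, and $u_1$ is the full isovector amplitude. For a given region of $(m,z)$, let $\mathcal B$, $\mathcal B_{\rm mix}$ and $\mathcal B_a$ be the CP-averaged branching fractions obtained by integrating $\rho_\pi|\mathcal M|^2$, $\rho_\pi|\mathcal M_{\rm mix}|^2$ and $\rho_\eta|g_1u_1|^2$ with the same kinematic weight. The last of these is the resonant rate of $a_0^0(980)\to\pi^0\eta$. The ratio of the last two integrands is $\frac23\xi(m)$, where $\xi$ generalizes the local mixing intensity of Ref.~\cite{WuZou}. Since $|\gamma_0-\mathrm i\rho|\ge\alpha_0+\mathrm{Re}\,\rho\ge\alpha_0$, Eqs.~(\ref{Delta}) and (\ref{alpha}) give
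\begin{equation}
\xi(m)=\frac{\alpha_0}{\alpha_1}\frac{|\Delta|^2}{|\gamma_0-\mathrm i\rho|^2}\le\frac{\Delta_0^2}{\alpha_0\alpha_1}\equiv\xi_{\max}.\label{xi}
\end{equation}
The resonance masses do not enter this limit. In a Flatt\'e fit it depends only on the ratios of the couplings to $K\bar K$ and to the light channel, which are the well-determined parameters \cite{Baru}.

Let $\Gamma^\mp$ be the $B^\mp$ rates in the region, and consider the plane vector $\mathbf a=(\sqrt{\Gamma^-},\sqrt{\Gamma^+})$. Its polar angle $\chi$ satisfies $A_{CP}=\cos2\chi$, where $A_{CP}$ is now the asymmetry of the integrated rates. Define $\mathbf a^{(0)}$, $\chi^{(0)}$ and $A_{CP}^{(0)}$ in the same way from $\mathcal M^{(0)}$. The triangle inequality, applied to each charge, gives $|\mathbf a-\mathbf a^{(0)}|^2\le\Gamma^-_{\rm mix}+\Gamma^+_{\rm mix}$. On the other hand, $|\mathbf a-\mathbf a^{(0)}|$ is at least the distance $|\mathbf a|\,|\sin(\chi-\chi^{(0)})|$ from $\mathbf a$ to the line spanned by $\mathbf a^{(0)}$. Dividing by $|\mathbf a|^2=\Gamma^-+\Gamma^+$, we arrive at
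\begin{equation}
\sin^2\frac{\arcsin A_{CP}-\arcsin A_{CP}^{(0)}}{2}\le\frac{\mathcal B_{\rm mix}}{\mathcal B}\le\frac23\,\xi_{\max}\frac{\mathcal B_a}{\mathcal B},\label{bound}
\end{equation}
with $\xi_{\max}$ taken at its largest value in the region.

Neither inequality can be improved. At fixed $m$ the map from $(P_0,P_1)$ to $(\mathcal M^{(0)},\mathcal M_{\rm mix})$ is invertible. In a small region one can therefore make all amplitudes real, with $\mathbf a^{(0)}$ the orthogonal projection of $\mathbf a$ on a given line, and this saturates the first inequality. The second is saturated at $m=2m_{K^+}$ if $\mathrm{Re}\,\gamma_0=-\Delta_0$. The central values of the measured set satisfy this condition almost exactly, with $\mathrm{Re}\,\gamma_0=-0.063$.

For the measured couplings, $\xi_{\max}$ decreases with $m$ and equals 3.3\% at 970\,MeV. Using $|\sin a-\sin b|\le2|\sin\frac{a-b}2|$, we find for any region within $970<m<1010$\,MeV
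\begin{equation}
\bigl|A_{CP}-A_{CP}^{(0)}\bigr|\le0.30\,\sqrt{\mathcal B_a/\mathcal B}.\label{numbound}
\end{equation}
By Eq.~(\ref{bound}), the mixing can raise the asymmetry from zero to 58\% only if $\mathcal B_{\rm mix}\ge0.09\,\mathcal B$. The $a_0^0(980)$ rate must then be at least four times the total $\pi^+\pi^-$ rate in the same region.

We next ask whether a peak in $A_{CP}$ would establish the mixing. Take exact isospin symmetry, $\rho_c=\rho_n=\rho$, with $Y=0$ and $\bar p=p^*$. Labeling the isoscalar $K\bar K$ channel by 0, we have
\begin{equation}
F_\pi=\frac{p_\pi+\mathrm i\rho\,(K_{\pi0}p_0-K_{00}p_\pi)}{(1-\mathrm i\rho_\pi K_{\pi\pi})(1-\mathrm i\rho K_{00})+\rho_\pi\rho K_{\pi0}^2}.
\end{equation}
Choose $p_\pi=1$ and $K_{\pi0}p_0-K_{00}=\mathrm i/\rho_*$ with $\rho_*>0$. The numerators for $B^\mp$ become $1\mp\rho/\rho_*$. The asymmetry vanishes below threshold, and above it
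\begin{equation}
A_{CP}=-\frac{2\rho\rho_*}{\rho^2+\rho_*^2}.
\end{equation}
For $\rho_*=0.04$ this is a peak of $-100\%$, about 1\,MeV above threshold and 11\,MeV wide at half maximum. It is an instance of the usual rescattering mechanism \cite{Wolfenstein,Bediaga} and involves no $a_0^0(980)$. A peak by itself is therefore not evidence for the mixing.

A test that does isolate the mixing can be built from the two threshold cusps. We use the facts that a cusp is proportional to the amplitude for producing the channel that opens \cite{Wigner}, and that interference makes it measurable, as in Cabibbo's analysis of $K\to3\pi$ \cite{Cabibbo}. Choose a real weight $w(z)$ with $\int w\,\mathrm dz=0$ that vanishes in the excluded corner. An odd weight selects the $S$--$P$ interference, as in the forward-backward CP asymmetry of Ref.~\cite{Zhang}. The term $|F_\pi|^2$ drops out of the corresponding moment:
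\begin{equation}
H(m)\equiv\int w|\mathcal M|^2\mathrm dz=2\,\mathrm{Re}\,(V^*F_\pi)+\int w|Y|^2\mathrm dz,\qquad V=\sqrt{2/3}\int wY\,\mathrm dz .
\end{equation}
Only $F_\pi$ has terms linear in $\rho_j$. Near the threshold $m_j$, with $j=c,n$, it follows that
\begin{equation}
H(m)=H(m_j)+O(\rho_j^2)-2|\rho_j|\times
\begin{cases}\mathrm{Re}\,W_j,& m<m_j,\\ \mathrm{Im}\,W_j,& m>m_j,\end{cases}
\qquad W_j=V^*\frac{\partial F_\pi}{\partial(\mathrm i\rho_j)}\bigg|_{m_j}.\label{cusp}
\end{equation}
The slopes on the two sides of a cusp thus determine the complex number $W_j$, without a partial-wave analysis. Provided the cusps are present for both charges, we define
\begin{equation}
\Omega=\frac{W_c\,\bar W_n}{W_n\,\bar W_c}.\label{Omega}
\end{equation}
The overall normalizations of the $B^-$ and $B^+$ samples cancel in this ratio, and smooth incoherent backgrounds do not contribute to it.

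Differentiating Eq.~(\ref{Fpi}), as shown in the Appendix, we find
\begin{equation}
W_c=N_c\,V^*P_0\,(1+\zeta_cx),\qquad W_n=N_n\,V^*P_0\,(1-\zeta_nx),\label{W}
\end{equation}
where the $N_j$ are the same for both charges, and
\begin{equation}
\zeta_c=\frac{\gamma_0+2\Delta_0}{\gamma_1+2\Delta_0}\bigg|_{m_c},\qquad
\zeta_n=\frac{\gamma_0-2\mathrm i\Delta_0}{\gamma_1-2\mathrm i\Delta_0}\bigg|_{m_n}.
\end{equation}
We now make one further approximation. We neglect the change of the regular ratios $x$, $\bar x$ and $V^*P_0/(\bar V^*\bar P_0)$ over the 8\,MeV between the thresholds. The error is of order $m_{K^0}-m_{K^+}$, like the terms dropped in (ii), and it is about 4\% if these ratios vary on a scale of 200\,MeV. Then
\begin{equation}
\Omega=\frac{(1+\zeta_cx)(1-\zeta_n\bar x)}{(1-\zeta_nx)(1+\zeta_c\bar x)}
=1+\frac{(\zeta_c+\zeta_n)(x-\bar x)}{(1-\zeta_nx)(1+\zeta_c\bar x)}.\label{Omega2}
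\end{equation}

Equation~(\ref{Omega2}) has three consequences. First, $\Omega=1$ if there is no isovector source, since then $x=\bar x=0$. The same is true for any source if the mixing is switched off, because the cusps of $\mathcal M^{(0)}$ are both proportional to $P_0$. These null predictions hold for arbitrary $\gamma_I$, for any background, and for any CP violation in the isoscalar $S$ wave, in the $P$ wave or in their interference.

Second, the converse holds as long as $\zeta_c+\zeta_n\neq0$, so that $\Omega=1$ if and only if $x=\bar x$. In the Appendix we prove that unitarity guarantees $\zeta_c+\zeta_n\neq0$ when the $\gamma_I$ and $\Delta_0$ are constant between the thresholds. For the energy-dependent sets of Table~\ref{results}, both $\zeta_j$ have positive real parts.

Third, $\Omega-1$ needs no short-distance strong phase and contains no small isospin-breaking factor. For $\bar x=x^*$ it is proportional to $r\sin\phi$, and $\zeta_j\to\gamma_0/\gamma_1$ as $\Delta_0\to0$. The measured couplings give $\zeta_c\approx0.39-0.04\,\mathrm i$ and $\zeta_n\approx0.50-0.14\,\mathrm i$. For $r=1$ and $\phi=90^\circ$, the asymmetry at the charged threshold is about 20\%, whereas $\arg\Omega\approx97^\circ$.

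The effect is large because each cusp singles out one kaon channel. Indeed, Eq.~(\ref{deriv}) shows that $\Omega=F_c\bar F_n/(F_n\bar F_c)$, with each amplitude taken at its own threshold. The pion spectrum thus compares CP violation in $B\to K^+K^-\pi$ and $B\to K^0\bar K^0\pi$, including their phases. LHCb finds an asymmetry of $(-66\pm4\pm2)\%$ in the $S$-wave rescattering component of the former decay \cite{LHCbKK}. If this component dominates the $S$ wave at threshold, then $|F_c/\bar F_c|\approx0.45$, and $\Omega=1$ would require the same large asymmetry in $B\to K^0\bar K^0\pi$.

Finally, we consider the size of the sample that is needed. Write the amplitude as $\mathcal M^{(0)}+\mu\mathcal M_{\rm mix}$, with a real strength $\mu$ common to both charges. For $N$ charged $B$ mesons, the Fisher information on $\mu$ is at most $4N\mathcal B_{\rm mix}$, as shown in the Appendix. By the Cram\'er-Rao inequality, an unbiased measurement of $\mu$ with error $1/n$ therefore needs
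\begin{equation}
N\ge\frac{n^2}{4\mathcal B_{\rm mix}},\label{N}
\end{equation}
whether it uses rates, asymmetries or cusps. BESIII has measured the integrated intensity $\xi_{af}=(0.40\pm0.07\pm0.14\pm0.07)\%$ in the $\pi^+\pi^-$ channel \cite{BESIII}. BaBar has set the limit $\mathcal B(B^+\to a_0^0\pi^+,\,a_0^0\to\eta\pi^0)<5.8\times10^{-6}$ at 90\% confidence level \cite{BaBar}. If the $a_0^0(980)$ line shape is the same in $\chi_{c1}$ and $B$ decays, the central value of $\xi_{af}$ gives the estimate $\mathcal B_{\rm mix}\lesssim2.3\times10^{-8}$. Then $N\gtrsim1\times10^8$ for $n=3$ and $N\gtrsim3\times10^8$ for $n=5$, even with a perfect detector. These numbers are about five times the estimates of Ref.~\cite{WKWG}. They are necessary conditions only, and we have not studied the sensitivity of an actual experiment. In practice the slopes in Eq.~(\ref{cusp}) would be extracted by fitting Eq.~(\ref{Fpi}), folded with the mass resolution and corrected for the Coulomb distortion of the charged cusp.

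In summary, we have determined the CP violation that the $a_0^0(980)$--$f_0(980)$ mixing can produce, without assuming a structure for the scalars. The mixing always supplies a strong phase, and Eq.~(\ref{Amax}) gives the largest resulting asymmetry, which can be 100\% for any structure. With arbitrary backgrounds, the effect is sharply limited by the $a_0^0(980)$ rate through Eq.~(\ref{bound}). The double ratio $\Omega$ distinguishes it from ordinary rescattering, which a peak in the asymmetry cannot do. The derivations use only assumptions (i)--(iii) and the approximations stated with each result, so they apply equally to $B^\pm\to K^\pm\pi^+\pi^-$ and $D^\pm\to\pi^\pm\pi^+\pi^-$. We have not calculated the production amplitudes $P_I$, and our results are limits and tests rather than central values. A measurement of $\Omega$ would constrain $x$ and $\bar x$, and thereby the way in which the two scalars are produced.

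\appendix
\section{}
We collect here the steps that were omitted in the text. The isoscalar $K\bar K$ component of $\mathrm i\hat\rho F$ is $y\equiv\mathrm i(\rho_cF_c+\rho_nF_n)/\sqrt2=\mathrm i(\rho u_0+\Delta u_1)$. By assumption (ii), the isoscalar rows of $F=p+\mathrm iK\hat\rho F$ read
\begin{equation}
eF_\pi-K_{\pi0}\,y=p_\pi,\qquad \mathrm i\rho_\pi K_{\pi0}F_\pi+K_{00}\,y=u_0-p_0,
\end{equation}
with $e=1-\mathrm i\rho_\pi K_{\pi\pi}$. The determinant of this system for $F_\pi$ and $y$ is $C=K_{00}-\mathrm i\rho_\pi(K_{\pi\pi}K_{00}-K_{\pi0}^2)$. It cannot vanish when the channels are coupled, that is, when $K_{\pi0}\neq0$. The solution is $F_\pi=b_0+g_0u_0$ and $y=\gamma_0u_0-P_0$, where
\begin{equation}
\gamma_0=\frac eC,\quad g_0=\frac{K_{\pi0}}C,\quad
b_0=\frac{K_{00}p_\pi-K_{\pi0}p_0}C,\quad
P_0=\frac{ep_0+\mathrm i\rho_\pi K_{\pi0}p_\pi}C .\label{reduced}
\end{equation}
Since $\mathrm{Im}(eC^*)=-\rho_\pi K_{\pi0}^2$, we have $\mathrm{Im}\,\gamma_0=-\rho_\pi|g_0|^2$. The isovector rows follow from the replacements $\pi\to\eta$ and $0\leftrightarrow1$. This proves Eqs.~(\ref{system}) and (\ref{alpha}). The imaginary part of the symmetric matrix in Eq.~(\ref{system}) is negative definite, because $\alpha_I>0$ and $\mathrm{Re}\,\rho_j\ge0$. Hence $\mathcal D\neq0$ at physical masses.

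The Flatt\'e model \cite{Flatte} is the special case in which each isospin block of $K$ is a single pole and $p$ has only that pole. Equation~(\ref{reduced}) then gives $b_I=0$ and
\begin{equation}
\gamma_0=\frac{m_f^2-m^2-\mathrm i\rho_\pi v_\pi^2}{v_f^2},\quad
\gamma_1=\frac{m_a^2-m^2-\mathrm i\rho_\eta v_\eta^2}{v_a^2},\quad
P_0=\frac{A_f}{v_f},\quad P_1=\frac{A_a}{v_a}.
\end{equation}
Here $A_f$ and $A_a$ are the amplitudes of $B\to f_0\pi$ and $B\to a_0^0\pi$, and
\begin{equation}
v_\pi^2=\frac{3g_{f\pi^0\pi^0}^2}{16\pi},\quad v_f^2=\frac{2g_{fK^+K^-}^2}{16\pi},\quad
v_\eta^2=\frac{g_{a\pi\eta}^2}{16\pi},\quad v_a^2=\frac{2g_{aK^+K^-}^2}{16\pi}.
\end{equation}
The mixing amplitude and the inverse $a_0^0$ propagator of Refs.~\cite{ADS,WKWG} correspond to $\Pi=\mathrm iv_fv_a\Delta$ and $D_a=v_a^2(\gamma_1-\mathrm i\rho)$, so that $\epsilon x=\Pi A_a/(D_aA_f)$. Table~\ref{results} follows by substituting the inputs of Table~\ref{inputs}. At $m_c=987.35$\,MeV we use $(\Delta_0,\rho_\pi,\rho_\eta)=(0.0632,0.959,0.656)$, and at $m_n=995.22$\,MeV we use $(0.0627,0.960,0.662)$.

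\begin{table}[bt]
\caption{Masses and couplings in GeV. These are sets A--D and H of Ref.~\cite{WuZou}, as reproduced in Ref.~\cite{Cao}. The last row is based on Crystal Barrel and BES data \cite{CBBES}.}\label{inputs}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Set & $m_a$ & $g_{a\pi\eta}$ & $g_{aK^+K^-}$ & $m_f$ & $g_{f\pi^0\pi^0}$ & $g_{fK^+K^-}$\\ \hline
$q\bar q$ & 0.983 & 2.03 & 1.27 & 0.975 & 0.64 & 1.80\\
four-quark & 0.983 & 4.57 & 5.37 & 0.975 & 1.90 & 5.37\\
$K\bar K$ molecule & 0.980 & 1.74 & 2.74 & 0.980 & 0.65 & 2.74\\
hybrid & 0.980 & 2.52 & 1.97 & 0.975 & 1.54 & 1.70\\
measured & 0.999 & 3.33 & 2.54 & 0.965 & 1.66 & 4.18
\end{tabular}
\end{ruledtabular}
\end{table}

To obtain the cusp coefficients, we write the solution of Eq.~(\ref{system}) in the charge basis:
\begin{equation}
F_c=\frac{P_0(\gamma_1-\mathrm i\rho_n)+P_1(\gamma_0-\mathrm i\rho_n)}{\sqrt2\,\mathcal D},\qquad
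F_n=\frac{P_0(\gamma_1-\mathrm i\rho_c)-P_1(\gamma_0-\mathrm i\rho_c)}{\sqrt2\,\mathcal D}.\label{FcFn}
\end{equation}
In this basis, $\mathrm i\rho_j$ appears in Eq.~(\ref{system}) only in the term $-\mathrm i\rho_jF_j$ of row $j$. The derivative of the solution with respect to $\mathrm i\rho_j$ therefore obeys the same system with the source $F_j$ in channel $j$. This means $P_0=P_1=F_c/\sqrt2$ for $j=c$, and $P_0=-P_1=F_n/\sqrt2$ for $j=n$. Equation~(\ref{Fpi}) then gives
\begin{equation}
\frac{\partial F_\pi}{\partial(\mathrm i\rho_c)}=\frac{g_0(\gamma_1-\mathrm i\rho_n)}{\sqrt2\,\mathcal D}F_c,\qquad
\frac{\partial F_\pi}{\partial(\mathrm i\rho_n)}=\frac{g_0(\gamma_1-\mathrm i\rho_c)}{\sqrt2\,\mathcal D}F_n .\label{deriv}
\end{equation}
At $m_c$ we have $\rho_n=2\mathrm i\Delta_0$, and at $m_n$ we have $\rho_c=2\Delta_0$. Inserting Eq.~(\ref{FcFn}) yields Eq.~(\ref{W}), with $N_c=g_0(\gamma_1+2\Delta_0)^2/(2\mathcal D^2)$ and $N_n=g_0(\gamma_1-2\mathrm i\Delta_0)^2/(2\mathcal D^2)$.

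Suppose that $\gamma_0$, $\gamma_1$ and $q\equiv2\Delta_0$ are the same at both thresholds, and let $h(\gamma)=(\gamma+q)/(\gamma-\mathrm iq)$. The condition $\zeta_c+\zeta_n=0$ is equivalent to $h(\gamma_0)+h(\gamma_1)=0$. For $\gamma=a-\mathrm i\alpha$ with $\alpha>0$, however,
\begin{equation}
\mathrm{Re}\,[(1-\mathrm i)h(\gamma)]=\frac{(a+q)^2+\alpha^2+2q\alpha}{|\gamma-\mathrm iq|^2}>0 .
\end{equation}
Both $h(\gamma_I)$ lie in the same open half-plane, so their sum cannot vanish.

For Eq.~(\ref{N}), normalize the phase-space measure $\mathrm d\Phi$ so that $\int|\mathcal M|^2\mathrm d\Phi$ is the $B^-$ branching fraction. The events of each charge form a Poisson process, with intensities $\frac N2|\mathcal M|^2$ and $\frac N2|\bar{\mathcal M}|^2$. The Fisher information on $\mu$ is
\begin{equation}
I(\mu)=\frac N2\int\frac{\bigl[2\,\mathrm{Re}(\mathcal M^*\mathcal M_{\rm mix})\bigr]^2}{|\mathcal M|^2}\,\mathrm d\Phi+(B^-\to B^+)\le4N\mathcal B_{\rm mix}.
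\end{equation}
Event losses, resolution, backgrounds and additional free parameters can only increase the minimal variance $1/I(\mu)$.

\end{document}
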